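\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=80pt]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{example}[subsubsection]{Example}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mV}{\mathbb{V}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\End}{\mathrm{End}}
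\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\op}{\mathrm{op}}

\begin{document}
\title[Blocks and subquotients in Kac--Moody category $\cO$]{The classification of blocks and their subquotients in Kac--Moody category $\cO$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when two finite Serre subquotients of non-critical blocks of category $\cO$, for arbitrary symmetrisable Kac--Moody algebras, are equivalent. A complete invariant is the Bruhat graph together with the linear relations between the roots on its triangles and dihedral intervals. We deduce the classification of the blocks themselves, both at positive and at negative level. In indefinite type a block is determined neither by its Bruhat order nor by its Coxeter data, which corrects a theorem in the literature. We also classify the categories of perverse sheaves on Schubert varieties.
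\end{abstract}

\maketitle

\section*{Introduction}

Let $\fg$ be a symmetrisable Kac--Moody algebra over $\mC$. When $\fg$ is finite dimensional, Soergel \cite{So} showed that a block of category $\cO$ depends only on its integral Weyl group and a parabolic subgroup. Coulembier \cite{Co} completed the picture: two such blocks are equivalent precisely when their Bruhat orders are isomorphic. His paper leaves two matters open. It passes from posets to categories by matching a list of poset isomorphisms against a list of known equivalences, so the reason for these equivalences stays hidden. It also proposes the Kac--Moody case as a further problem.

We address both by classifying the finite pieces of all blocks at once. In this paper a \emph{block} is an orbit $\Lambda=W\lambda$ of the integral Weyl group of a non-critical weight $\lambda$ with finite stabiliser, where $\lambda$ is dominant (then $\Lambda$ is \emph{positive}) or antidominant (then $\Lambda$ is \emph{negative}). This covers all blocks in finite type, all non-critical blocks in affine type, and the block of the trivial module of every $\fg$. Each finite convex subset $X\subset\Lambda$, for instance a Bruhat interval, defines a Serre subquotient $\cO_X$ of the category $\cO_\Lambda$.

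The \emph{Bruhat graph} has an edge $x\to y$ when $x<y$ are related by a reflection. The vector $y-x$ is then a multiple of a root. A \emph{face} is a triangle in this graph, or an interval of length at least two in a regular orbit of a maximal dihedral reflection subgroup. Precise definitions are in Section~\ref{SecPrel}.

\begin{thm}\label{ThmA}
Let $X$ and $X'$ be finite convex subsets of two blocks of the same sign, for two symmetrisable Kac--Moody algebras. A bijection $\phi:X\to X'$ is induced by an equivalence $\cO_X\simeq\cO_{X'}$ if and only if the following hold.
\begin{enumerate}
\item The map $\phi$ is an isomorphism of Bruhat graphs.
\item There are scalars $c_e\in\mC^\times$, one for each edge of $X$, such that every face $F\subset X$ admits a linear map $f_F:\fh^\ast\to\fh'^\ast$ with
$$f_F(y-x)\;=\;c_e\,(\phi(y)-\phi(x))\qquad\mbox{for all edges $e=(x\to y)$ of $F$.}$$
\end{enumerate}
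\end{thm}

This is new already for $\mathfrak{sl}_n$. By the combinatorial invariance conjecture, whose proof was announced in \cite{OA}, the Kazhdan--Lusztig polynomials of a regular Bruhat interval depend only on the poset. Theorem~\ref{ThmA} says exactly what more the category knows. By Koszul duality it also classifies the categories of perverse sheaves on Schubert varieties in partial flag varieties, see Corollary~\ref{CorPerv}. The closest geometric result is the solution by Richmond and Slofstra \cite{RS} of the isomorphism problem for Schubert varieties in full flag varieties.

For entire blocks the criterion can be solved explicitly. The \emph{diagram} of $\Lambda$ has the simple integral roots as vertices. Two of them are joined by an edge of weight
$$n_{\alpha\beta}=\langle\alpha,\beta^\vee\rangle\langle\beta,\alpha^\vee\rangle$$
when this number is not zero. A vertex is white if it is orthogonal to $\lambda$ and black otherwise. Components without a black vertex are discarded.

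\begin{thm}\label{ThmB}
We have $\cO_\Lambda\simeq\cO_{\Lambda'}$ if and only if $\Lambda$ and $\Lambda'$ have the same sign and their diagrams become isomorphic after the following replacements of connected components, in which the second entry of a pair is the white part:
\begin{enumerate}
\item $(B_n,B_{n-1})$ by $(A_{2n-1},A_{2n-2})$, for $n\ge2$, where $B_1=A_1$;
\item $(B_n,A_{n-1})$ by $(D_{n+1},A_n)$, for $n\ge3$;
\item $(G_2,A_1)$ by $(A_5,A_4)$;
\item one black and one white vertex with weight $n>4$ by the same with weight $4$.
\end{enumerate}
\end{thm}

Finite blocks count as having both signs. Cases (1)--(3) are those of \cite{Co}. We obtain them, together with Soergel's theorem, from the single mechanism behind Theorem~\ref{ThmA}.

All weights $n\ge4$ give the same Coxeter group, so infinitely many inequivalent blocks can share one Bruhat order. In particular the main theorem of \cite{Co} does not extend to Kac--Moody algebras. Fiebig \cite[Theorem~11]{Fi2} states that a non-critical block is determined by its sign, its Coxeter system and the stabiliser. This is correct in finite and affine type, but not in general: one must also retain the reflection representation. Example~\ref{ExF} gives a counterexample which does not use Theorems~\ref{ThmA} and~\ref{ThmB}. Newton \cite{Ne} classified the Bruhat orders on parabolic quotients of arbitrary Coxeter groups, with a view to Kac--Moody blocks. By Theorem~\ref{ThmB}, the classification of the categories is strictly finer. We do not use his results.

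The two directions of Theorem~\ref{ThmA} rest on one idea. Each of $\cO_X$ and $\cO_{X'}$ deforms over its Cartan subalgebra, and we look for a joint deformation over the product. If the categories are equivalent, Koszulity provides one, and its degenerations give (1) and (2). Conversely, (1) and (2) define a candidate, whose flatness turns out to be a condition in codimension two.

Section~\ref{SecPrel} fixes notation. In Section~\ref{SecGraph} we study categories attached to moment graphs, and in Section~\ref{SecO} we relate them to category $\cO$. Theorem~\ref{ThmA} is proved in Section~\ref{SecA} and Theorem~\ref{ThmB} in Section~\ref{SecB}.

\section{Preliminaries}\label{SecPrel}
All categories and equivalences are $\mC$-linear. Objects attached to a second Kac--Moody algebra $\fg'$ carry a prime.

\subsection{Blocks}

\subsubsection{} Write $\fg=\fn^-\oplus\fh\oplus\fn$ and $V=\fh^\ast$, with an invariant form for which real roots have positive norm \cite{Ka}. We shift weights by $\rho$, so the Verma module $\Delta(x)$ and its simple quotient $L(x)$ have highest weight $x-\rho$. A weight $\lambda$ is \textbf{non-critical} if
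$$2(\lambda,\gamma)\ne(\gamma,\gamma)\qquad\mbox{for all positive imaginary roots $\gamma$.}$$
This condition is invariant under the Weyl group of $\fg$.

Let $\Phi$ be the set of real roots $\alpha$ with $\langle\lambda,\alpha^\vee\rangle\in\mZ$, and let $W$ be the group generated by their reflections. It is a Coxeter group, with simple roots $\Pi\subset\Phi^+$, see \cite{KT}. The set $\Pi$ may be infinite and linearly dependent. It has finitely many components, since mutually orthogonal real roots are independent. We call $\lambda$ dominant if $\langle\lambda,\alpha^\vee\rangle\ge0$ for all $\alpha\in\Phi^+$, and antidominant if $-\lambda$ is dominant. Blocks are defined as in the introduction. Thus, for $\mu$ in a block, the set $\Phi_\mu$ of roots in $\Phi$ orthogonal to $\mu$ is finite.

\subsubsection{} The Bruhat graph of $\Lambda$ has an edge $s_\beta y\to y$ whenever $\beta\in\Phi^+$ and $\langle y,\beta^\vee\rangle>0$. Two edges at one vertex are never parallel. The edges generate a partial order $\le$. It is the Bruhat order on the quotient of $W$ by the stabiliser if $\Lambda$ is negative, and its opposite if $\Lambda$ is positive. By \cite{KK}, the simple subquotients of $\Delta(y)$ are the $L(x)$ with $x\le y$, and each such $\Delta(x)$ embeds in $\Delta(y)$.

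Let $\cO_\Lambda$ consist of the modules in the category $\cO$ of \cite[\S9.1]{Ka} whose simple subquotients have labels in $\Lambda$. If no critical weight is linked to $\lambda$, this is a block in the sense of \cite{DGK}. In general it is a block of the subcategory of modules with non-critical subquotients. Every dominant integral weight with finite stabiliser is non-critical, since $(\lambda,\gamma)>0\ge(\gamma,\gamma)$ for positive imaginary $\gamma$.

For a finite convex set $X\subset\Lambda$ generating the order ideal $\Omega$, we put $\cO_X=\cO_\Omega/\cO_{\Omega\setminus X}$. This is the module category of a quasi-hereditary algebra $A_X$ with a simple preserving duality.

\subsubsection{Faces}\label{Faces} By a \textbf{plane} we mean a subspace $E\subset V$ spanned by two non-proportional roots of $\Phi$. The reflections in $\Phi\cap E$ generate a dihedral group $W_E$. The $W_E$-orbit of $\mu\in\Lambda$ is \textbf{regular} if $\Phi_\mu\cap E=\varnothing$. We order each orbit by its own edges.

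A regular orbit is a dihedral Bruhat poset. It is divided into levels, all of size two except for an extremal element at one or both ends, and any two vertices on adjacent levels are joined. An orbit which is not regular is a chain, and its graph is complete. A \textbf{face} is a set of three pairwise joined vertices, or an interval of length at least two in a regular orbit. In both cases the edges span a plane. Intervals of length two in regular orbits are called \textbf{diamonds}.

\subsection{Deformation}\label{Deform}
Let $T$ be the completion of $S=S(V)$ at the origin, and let $\tau\in V\otimes T$ be given by $(\tau,v)=v$ for $v\in V$. Let $\Delta_T(x)$ be the Verma module over $T$ with highest weight $x-\rho+\tau$. The Casimir operator acts on $\Delta_T(x)$ by $2x$ plus a scalar which does not depend on $x\in\Lambda$.

Let $\cM_X$ be the exact category of deformed modules with a finite filtration by modules $\Delta_T(x)$, $x\in X$. We use the standard theory of truncated projective modules \cite{RW,Fi1}. It identifies $\cM_X$ with the standardly filtered modules over a split quasi-hereditary $T$-algebra $\cA_X$, in the sense of \cite[\S4]{Ro}, with $\cA_X\otimes_T\mC=A_X$. Morphisms between standard modules agree with morphisms between Verma modules, also after base change. Morphisms from a projective object to any object of $\cM_X$ form a free $T$-module, compatibly with base change.

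\section{Moment graphs}\label{SecGraph}
The category in Section~\ref{SecCat} is due to Fiebig \cite{Fi3}, following \cite{AJS,BM}. We describe its projective objects in a way which is suited to a change of the labels.

\subsection{Projective objects}\label{SecCat}

\subsubsection{}\label{DefV} Let $T$ be any regular local ring, with fraction field $Q$. A \textbf{moment graph} over $T$ is a graph on a finite linearly ordered set $X$ in which each edge $e$ has a label $a_e\in T$. Labels are units or prime elements, and the labels at any one vertex are pairwise coprime. Put
$$Z=\{(z_x)\in T^X\,|\,\mbox{$a_e$ divides $z_x-z_y$ for each edge $e=\{x,y\}$}\}.$$
For a prime $\fp$, the ring $Z_\fp$ is the product of the corresponding rings for the components of the subgraph of edges with label in $\fp$.

A $Z$-module $M$ which is finite and torsion free over $T$ has a decomposition $M_Q=\bigoplus_xM_Q^x$. Let $M_{\le y}$ and $M_{<y}$ be the projections of $M$ to the indicated summands, and let $M_{[y]}$ be the kernel of $M_{\le y}\to M_{<y}$. We write $\cV(X)$ for the category of those $M$ for which all $M_{[y]}$ are free over $T$. A sequence is exact if it is exact on all $M_{[y]}$. The object of rank one supported at $y$ is denoted by $T_y$.

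Objects of $\cV(X)$ are free over $T$, so stability under $Z$ can be tested at primes of height one. In particular, for $Y\subset X$, the category $\cV(Y)$ consists of the objects supported on $Y$.

\subsubsection{}\label{DefN} Fix $y\in X$ and $M\in\cV(X_{<y})$. Call a prime $\fp$ \textbf{simple} if it contains at most one label at each vertex. All primes of height one are simple. Suppose that a simple prime $\fp$ contains the label $a$ of an edge $\{x,y\}$ with $x<y$. Then $M_\fp=M_\fp^x\oplus M'$, where $M'$ is supported away from $x$, and we put
$$N_\fp=a^{-1}(M_\fp^x)^\ast\oplus M'^\ast\;\subset\;M_Q^\ast.$$
For the other simple primes we put $N_\fp=M_\fp^\ast$. Let $N=N(M,y)$ be the intersection of the $N_\fp$ over the primes of height one. This is a reflexive $T$-module containing $M^\ast$, and its localisation at any simple prime is $N_\fp$.

For $\theta=(\theta_1,\dots,\theta_n)$ in $M_Q^\ast$ consider the lattice
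$$M_\theta=\{(m,v)\in M\oplus Q^n\,|\,v-\theta(m)\in T^n\},$$
with $Q^n$ placed at $y$. Every extension of $M$ by $T_y^n$ has this form. By the description of $Z_\fp$, the lattice $M_\theta$ is stable under $Z$ exactly when all $\theta_i$ lie in $N$. Hence
\begin{equation}\label{eqExt}\Ext^1(M,T_y)=N/M^\ast.\end{equation}
Assume that the $\theta_i$ generate this module. Then $\Ext^1(M_\theta,T_y)=0$, and projecting a functional on $M_\theta$ to $M_Q^\ast$ gives an exact sequence
\begin{equation}\label{eqSeq}0\to\Hom(M_\theta,T_y)\to M_\theta^\ast\to N\to0.\end{equation}
If $M$ is projective in $\cV(X_{<y})$, then $M_\theta$ is projective in $\cV(X_{\le y})$. Starting from $T_x$ and repeating this step for all $y>x$, we get a projective object $P(x)$ which maps onto $T_x$. The sum $P$ of these is a projective generator. We put $\cA(X)=\End(P)^{\op}$, which is well defined up to Morita equivalence.

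\subsection{Free graphs}

\begin{definition}
A moment graph is \textbf{free} if $N(M,y)$ is a free $T$-module for every vertex $y$ and every projective $M\in\cV(X_{<y})$.
\end{definition}

If $\dim T\le2$, reflexive modules are free, so every moment graph is free. For any moment graph, the constructions in \ref{DefN} commute with localisation.

\begin{lemma}\label{LemBC}
Let $T\to T'$ be a homomorphism of regular local rings which turns a free moment graph $X$ over $T$ into a moment graph over $T'$. Then the latter is free, it has the projective generator $P\otimes T'$, and its algebra is $\cA(X)\otimes_TT'$. Moreover, $\cA(X)$ is free over $T$.
\end{lemma}
\begin{proof}
The preimage in $T$ of a prime of height at most one is simple. Thus, for $M\in\cV(X_{<y})$, the module $M\otimes T'$ belongs to the category over $T'$, and
\begin{equation}\label{eqCodim}N(M,y)\otimes T'\quad\mbox{and}\quad N(M\otimes T',y)\quad\mbox{agree in codimension one.}\end{equation}
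This does not use freeness of $X$. If $N(M,y)$ is free, both modules are reflexive and so they coincide. By induction on $y$, the construction of $P$ therefore commutes with base change, and the new graph is free.

The sequences \eqref{eqSeq} split over $T$. Hence $\Hom(P,T_y)=\Hom(P_{\le y},T_y)$ is free and commutes with base change. Since $\Hom(P,-)$ is exact, the same holds for $\End(P)$.
\end{proof}

The following is a local form of Horrocks' splitting criterion. Yoshinaga \cite{Yo} used that criterion in a similar way for hyperplane arrangements.

\begin{lemma}\label{LemPure}
Let $(T,\fm)$ be regular local, $t\in\fm\setminus\fm^2$, and let $N$ be a finite reflexive $T$-module. Assume that $N_\fq$ is free for all primes $\fq\ni t$ of height at most three, and that the reflexive hull of $N/tN$ over $T/t$ is free. Then $N$ is free.
\end{lemma}
\begin{proof}
By localising, we may assume that $d=\dim T\ge4$ and that $N$ is free at all primes $\fq\ne\fm$ which contain $t$. The module $\bar N=N/tN$ is torsion free, so it embeds in its free hull with a cokernel of finite length. As $d-1\ge3$, this cokernel is $H^1_\fm(\bar N)$, and $H^2_\fm(\bar N)=0$. We get an exact sequence
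$$0\to H^1_\fm(\bar N)\to H^2_\fm(N)\xrightarrow{\;t\;}H^2_\fm(N)\to0.$$
At a non-maximal prime, the reflexive module $N$ has projective dimension at most $d-3$. So $\Ext^{d-2}_T(N,T)$ has finite length, and by local duality so does $H^2_\fm(N)$. By Nakayama's lemma it vanishes. Hence $\bar N$ is free, and therefore so is $N$.
\end{proof}

\section{Category $\cO$ and its moment graph}\label{SecO}

\subsection{Singular vectors}
Let $\psi:U(\fn^-)\to\mC$ be the character sending every Chevalley generator to $1$. The next proof uses the complex powers of \cite{MFF}.

\begin{lemma}\label{LemPsi}
Let $y$ be non-critical and let $v$ be the highest weight vector of $\Delta(y)$. If $u\in U(\fn^-)$ is a non-zero weight vector with $\fn uv=0$, then $\psi(u)\ne0$. In particular, $\dim\Hom(\Delta(x),\Delta(y))\le1$ for all $x$.
\end{lemma}
\begin{proof}
Let $-\gamma$ be the weight of $u$. We use induction on the height of $\gamma$, and we may assume $\gamma\ne0$.

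Suppose first that $\langle\gamma,\alpha^\vee\rangle\le0$ for all simple roots $\alpha$ of $\fg$. The part $\gamma_1$ of $\gamma$ on a connected component of its support is an imaginary root \cite[Lemma~5.3]{Ka}. Write $u=\sum_iu_i''u_i'$, where the $u_i'$ have weight $-\gamma_1$ and the $u_i''$ are linearly independent. Then each $u_i'v$ is singular. The Casimir operator gives $2(y,\gamma_1)=(\gamma_1,\gamma_1)$, a contradiction.

So $\langle\gamma,\alpha^\vee\rangle>0$ for some simple $\alpha$, with Chevalley generators $e$ and $f$. Put $b=\langle y,\alpha^\vee\rangle$ and $a=\langle y-\gamma,\alpha^\vee\rangle$. Invert $f$ and adjoin its complex powers. The $\mathfrak{sl}_2$-relations show that $v'=f^bv$ and $f^auv$ are singular. The former generates $\Delta'=\Delta(s_\alpha y)$. The latter equals $u'v'$, where
$$u'=f^auf^{-b}\in U(\fn^-)[f^{-1}]$$
has weight $-s_\alpha\gamma$ and $\psi(u')=\psi(u)$. If $u'\in U(\fn^-)$, we are done by induction.

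Otherwise $u'v'$ has a non-zero image in $\Delta'[f^{-1}]/\Delta'$, where $f$ is locally nilpotent. This image is killed by $e$ and has $\mathfrak{sl}_2$-weight $-a-1$. So $a$ is a negative integer, $b$ is an integer, and $f^{-a}u'v'=uf^{-b}v'$ is a singular vector in $\Delta'$. If $b>0$, we are again done by induction.

Finally, $b\le0$ is impossible. As an $\mathfrak{sl}_2$-module, $\Delta'[f^{-1}]/\Delta'$ is the tensor product of a locally finite module with the span of the vectors $f^{-k}v'$, $k\ge1$. We have $ef^{-k}v'=-k(k-b)f^{-k-1}v'$. Thus for $b\le0$ the operator $e$ would be injective on the tensor product.
\end{proof}

\subsection{The equivalence}
Return to the setting of Section~\ref{Deform}. We refine the order on $X$ to a linear order and give the edge $x\to y$ the label $y-x\in T$. For $M\in\cM_X$, let $\mV M=\mC_\psi\otimes_{U(\fn^-)}M$. This functor is exact, and $\mV\Delta_T(x)=T$.

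For blocks without any critical weight, an equivalence as in the next theorem is the main result of \cite{Fi3}. We give a proof because our blocks are more general and because we need freeness. Whittaker functors were first used in this role in \cite{Ba}.

\begin{theorem}\label{ThmV}
The functor $\mV$ gives an equivalence of exact categories $\cM_X\simeq\cV(X)$, and the moment graph $X$ is free. In particular, $\cA_X$ is Morita equivalent to $\cA(X)$.
\end{theorem}
\begin{proof}
We first claim that, for $M,M'\in\cM_X$ and every $T$-module $D$, the map
\begin{equation}\label{eqInj}\Hom(M,M'\otimes D)\to\Hom_T(\mV M,\mV M'\otimes D)\end{equation}
is injective. By left exactness we may take $M=\Delta_T(x)$ and $M'=\Delta_T(y)$. On the relevant weight space of $M'$, consider the map given by the Chevalley generators of $\fn$ together with $\psi$. It is a map of finite free $T$-modules which is injective modulo $\fm$, by Lemma~\ref{LemPsi}. So it stays injective after tensoring with $D$, which is the claim.

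Over $Q$, the Casimir operator separates the Verma modules, so $M\otimes Q$ is a direct sum of them. If $M$ and $M'$ have no Verma factor in common, it follows that
$$\Ext^1(M,M')=\Hom(M,M'\otimes Q/T),$$
and likewise over $T_\fp$. Let $\fp$ have height one and let $x\ne y$. By the Kac--Kazhdan theorem over the residue field of $\fp$, the module $\Hom(\Delta_T(x),\Delta_T(y)\otimes Q/T_\fp)$ is non-zero exactly when $x\to y$ is an edge and $\fp=(y-x)$. The Casimir operator shows that it is then killed by $\fp$. So \eqref{eqInj} identifies it with $\fp^{-1}T_\fp/T_\fp$.

Since $Q/T$ embeds in $\bigoplus_\fp Q/T_\fp$, Verma flags can be arranged according to our linear order. Moreover, $M\otimes T_\fp$ splits into summands supported on single vertices or on edges with label in $\fp$. On the latter, the Casimir operator generates the action of $Z_\fp$. Thus $\mV$ takes values in $\cV(X)$. It sends the multiplicity space of $\Delta_T(y)$ in $M$ to $(\mV M)_{[y]}$, so it preserves and reflects exactness.

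A morphism $\mV M\to\mV M'$ comes from a unique morphism $M\to M'\otimes Q$. The induced map to $M'\otimes Q/T$ vanishes by \eqref{eqInj}. So $\mV$ is fully faithful.

For essential surjectivity, let $M$ be supported on $X_{<y}$. By \eqref{eqExt} and induction, it suffices to lift any
$$\theta\in N(\mV M,y)/(\mV M)^\ast\subset\Hom_T(\mV M,Q/T)$$
to a morphism $M\to\Delta_T(y)\otimes Q/T$. By the computation above, $\theta$ lifts at each prime of height one. These lifts form a morphism $M\to\Delta_T(y)\otimes\bigoplus_\fp Q/T_\fp$. Let $D$ be the cokernel of $Q/T\to\bigoplus_\fp Q/T_\fp$. The composite to $\Delta_T(y)\otimes D$ is killed by $\mV$, so it is zero by \eqref{eqInj}. This gives the lift.

Finally, consider \eqref{eqSeq} with $M_\theta$ projective. Its first term is free and commutes with base change, by Section~\ref{Deform}. Its first map is therefore injective modulo $\fm$, by \eqref{eqInj} for $D=\mC$. Hence the cokernel $N$ is free.
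\end{proof}

\section{Subquotients}\label{SecA}
It is convenient to restate condition (2) of Theorem~\ref{ThmA}. Given $\phi$ and scalars $c_e$, define the \textbf{joint labels}
$$a_e=\bigl(y-x,\;c_e(\phi(y)-\phi(x))\bigr)\;\in\;V\oplus V',\qquad e=(x\to y).$$
Condition (2) says that the joint labels of each face span a space of dimension two.

\subsection{Constructing equivalences}

\begin{prop}\label{PropJoint}
Assume that $\phi$ satisfies (1) and (2) of Theorem~\ref{ThmA}. Then $X$, with its joint labels, is a free moment graph over the completion of $S(V\oplus V')$.
\end{prop}
\begin{proof}
Choose surjections $V\oplus V'=L_r\to\dots\to L_0=V$, with one-dimensional kernels, whose composite is the projection. Let $T_i$ be the completion of $S(L_i)$. The images of the joint labels make $X$ a moment graph over each $T_i$, and the labels of a face span a space of dimension two in $L_i$.

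We first show that, for any plane $E\subset V$, the intersection $Y$ of $X$ with a $W_E$-orbit is free over $T_i$. The set $Y$ is convex in the orbit, and there are three cases.

(a) The orbit is not regular, so $Y$ is a complete graph. The condition on triangles gives $a_{xz}=a_{xy}+a_{yz}$ for $x<y<z$, since this holds after projection to $V$. So the labels are the differences of $n=|Y|$ points of $L_i$. Thus $Y$ is obtained by base change from the block of $\mathfrak{sl}_n$ with stabiliser $S_{n-1}$. It is free by Theorem~\ref{ThmV} and Lemma~\ref{LemBC}.

(b) The orbit is regular and $Y$ meets at least three levels. Every edge lies in a face $[x,w]$, with $x$ on the lowest and $w$ on the highest level of $Y$. Two such faces with the same $x$, or the same $w$, share two edges at that vertex. Hence all labels lie in one space of dimension two. So $Y$ is a base change from a ring of dimension two, and it is free.

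(c) The orbit is regular and $Y$ meets at most two levels. The construction of $P(x)$ in \ref{DefN} then involves only the labels at $x$, of which there are at most two. So all modules $N$ which occur are again base changes from a ring of dimension at most two.

Now we use induction on $i$. The graph is free over $T_0$ by Theorem~\ref{ThmV}. Suppose that it is free over $T_i=T_{i+1}/(t)$, and that $X_{<y}$ is free over $T_{i+1}$. Let $M\in\cV(X_{<y})$ be projective over $T_{i+1}$ and put $N=N(M,y)$. By Lemma~\ref{LemBC}, $M/tM$ is projective. By \eqref{eqCodim}, the reflexive hull of $N/tN$ is the free module $N(M/tM,y)$.

Let $\fq\ni t$ be a prime of height at most three. The labels in $\fq$ span a space of dimension at most two in $L_i$, and hence also in $V$. If their span in $V$ is at most a line, then $\fq$ is simple and $N_\fq$ is free. Otherwise it is a plane $E$, and all edges which are not parallel to $E$ have unit labels at $\fq$. Over the localisation, $X$ is then a disjoint union of graphs $Y$ as above, so $N_\fq$ is free again. Lemma~\ref{LemPure} shows that $N$ is free.
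\end{proof}

\subsubsection{Proof of sufficiency in Theorem~\ref{ThmA}}\label{Suff}
Let $\widetilde\cA$ be the algebra of the graph in Proposition~\ref{PropJoint}. The projections to $V$ and to $V'$ turn this graph into the moment graphs of $X$ and of $X'$, up to rescaling of the labels. By Lemma~\ref{LemBC} and Theorem~\ref{ThmV}, both $\cO_X$ and $\cO_{X'}$ are equivalent to the category of modules over $\widetilde\cA\otimes\mC$. The resulting equivalence matches the standard modules according to $\phi$. Note that the signs of the blocks play no role here.\qed

\subsection{Koszulity}
When the labels are linear, the constructions of Section~\ref{SecGraph} can be carried out with graded modules over $S$, with $V$ in degree two. They commute with completion. From now on $\cA(X)$ denotes the graded endomorphism algebra of the sum of the indecomposable projective objects, suitably shifted.

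\subsubsection{}\label{Geom} Let $\lambda$ be dominant integral with finite stabiliser, and let $\Omega\subset W\lambda$ be a finite upper set. It is the set of fixed points of the maximal torus $H$ in a closed union $\cX$ of Schubert cells, in a partial flag variety of $\fg$. We use the following known results.
\begin{enumerate}
\item The $H$-equivariant intersection cohomology modules of the Schubert varieties in $\cX$ are the indecomposable projective objects of $\cV(\Omega)$, see \cite{BM} and \cite[\S5]{Fi3}.
\item Equivariant cohomology identifies $\Ext^\bullet_H(\IC_x,\IC_y)$ with the morphisms between these modules. This $S$-module is free, with fibre $\Ext^\bullet(\IC_x,\IC_y)$, see \cite{Gi} and \cite[\S3]{BY}.
\item The Schubert constructible perverse sheaves on $\cX$ are the modules over a Koszul quasi-hereditary algebra, whose Koszul dual is the extension algebra of $\bigoplus_x\IC_x$. By pointwise purity it is standard Koszul, that is, the standard modules have linear projective resolutions. See \cite[\S4.4]{BGS}.
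\item Standard Koszul algebras are Koszul, and their Koszul duals are standard Koszul for the opposite order \cite{ADL}.
\end{enumerate}
Together these show that the graded algebra $\cA(\Omega)\otimes_S\mC$ is standard Koszul.

\begin{prop}\label{PropKos}
Let $\lambda$ be dominant with finite stabiliser, possibly critical, and let $X\subset W\lambda$ be finite and convex. Then the moment graph $X$ is free, and $\cA(X)$ is a flat graded deformation of a Koszul algebra. This algebra is the algebra $A_{X_0}$ of a convex subset $X_0\cong X$ of a positive block.
\end{prop}
\begin{proof}
Choose a finite upper set $\Omega\supset X$ and a finite subset $K\subset\Pi$ with $\Omega\subset W_K\lambda$. Consider the Kac--Moody algebra with the Cartan matrix of $K$, and an integral weight $\lambda_0$ which agrees with $\lambda$ on the coroots of $K$. Then $\Omega$ and $X$ correspond to subsets $\Omega_0$ and $X_0$ of the positive block of $\lambda_0$. Their moment graphs are related by a linear map which sends the simple roots to $K$. By Theorem~\ref{ThmV} and Lemma~\ref{LemBC}, we may thus assume that we are in the situation of \ref{Geom}.

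It remains to note that the standard Koszul property passes from $\Omega$ to $X$. Truncation to an order ideal takes a linear projective resolution of a standard module to another one. For an upper set, the resolution of $\Delta(x)$ involves only projective modules with labels $\ge x$, so it is unchanged.
\end{proof}

\subsection{Recovering the faces}
We now prove necessity in Theorem~\ref{ThmA}. Let $\phi$ be induced by an equivalence. By \cite[Theorem~2.1.1]{Co}, an algebra with a simple preserving duality has at most one quasi-hereditary structure. So the equivalence preserves standard modules, and $\phi$ is an isomorphism of posets.

\subsubsection{Reduction to dominant weights} Duality over $T$ is an exact anti-equivalence from $\cV(X)$ to $\cV(-X)$, where $-X\subset W(-\lambda)$ has the opposite order. It takes the injective objects, which are the tilting modules over $\cA_X$, to the projective objects. Tilting modules and their morphisms commute with base change \cite[\S4.2]{Ro}. Hence the special fibre of $\cA(-X)$ is opposite to the Ringel dual of $A_X$.

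If the blocks are negative, we may therefore replace $X$ and $X'$ by $-X$ and $-X'$. This does not affect conditions (1) and (2). So we can assume that Proposition~\ref{PropKos} applies to both.

\subsubsection{A joint deformation} Identify $X$ with $X'$ by $\phi$. Koszul gradings are unique up to isomorphism \cite[Corollary~2.5.2]{BGS}. So $\cA(X)$ and $\cA(X')$ are flat graded deformations of one Koszul algebra $A$. By \cite[Theorem~1.1]{BLPPW}, a Koszul algebra has a flat graded deformation over a vector space, with parameters in degree two, from which every other such deformation is pulled back along a linear map.

Adding the two linear maps, we obtain a flat graded deformation $\cB$ of $A$ over $R=S(V\oplus V')$ with
$$\cB/V'\cB\cong\cA(X)\qquad\mbox{and}\qquad\cB/V\cB\cong\cA(X').$$
As a flat deformation of $A$, it is split quasi-hereditary \cite[\S4.1]{Ro}. We write $\Delta(x)$ for its standard modules.

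\subsubsection{The ideals $I(x,y)$} For $x\le y$, the complex $\mathrm{RHom}_\cB(\Delta(x),\Delta(y))$ is represented by a minimal complex $C^0\to C^1\to\cdots$ of graded free $R$-modules, compatibly with base change. By Lemma~\ref{LemPsi}, the module $C^0$ has rank one. Let $I(x,y)$ be the homogeneous ideal generated by the entries of the first differential. Then
\begin{equation}\label{eqI}\Hom_\cB(\Delta(x),\Delta(y)\otimes D)=\Hom_R(R/I(x,y),D)\end{equation}
for all $R$-modules $D$. In words, $I(x,y)$ is the smallest ideal modulo which the embedding of Verma modules deforms. A composite of such embeddings is not zero, so
\begin{equation}\label{eqTri}I(x,z)\subset I(x,y)+I(y,z)\qquad\mbox{for $x\le y\le z$.}\end{equation}
Let $\bar I(x,y)$ be the image of $I(x,y)$ in $S=R/(V')$. The ring $Z$ of the graph $X$ acts centrally on $\cA(X)$. By \eqref{eqI}, we find
\begin{equation}\label{eqCen}z_y-z_x\in\bar I(x,y)\qquad\mbox{for all $z\in Z$,}\end{equation}
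and the same holds after localising $S$.

\begin{lemma}\label{LemEdge}
The graphs of $X$ and $X'$ coincide. For each edge $e=(x\to y)$, the ideal $I(x,y)$ is generated by a joint label $a_e$, for some $c_e\ne0$.
\end{lemma}
\begin{proof}
Let $e$ be an edge of $X$. The function $z_x=x$ lies in $Z$. By \eqref{eqCen}, $I(x,y)$ contains a linear form $a_e=(y-x,b_e)$.

Let $\fp\subset R$ be generated by $y-x$ and $V'$. Over $S_{(y-x)}$, the graph $X$ splits into single edges and vertices, and $\Delta(x)$ has a projective resolution $0\to\Delta(y)\to P\to\Delta(x)\to0$. So over the residue field of $\fp$, both $\Hom$ and $\Ext^1$ from $\Delta(x)$ to $\Delta(y)$ have dimension one. The minimal form of $C^\bullet_\fp$ thus begins with $R_\fp\to R_\fp$. Hence $I(x,y)_\fp$ is a proper principal ideal, and $I(x,y)$ lies in a prime of height one. That prime contains $a_e$, so $I(x,y)=(a_e)$.

The image of $I(x,y)$ in $S'=R/(V)$ is $(b_e)$. The algebra $\cA(X')$ is generically semisimple, so $b_e\ne0$. By \eqref{eqI}, there is a non-zero morphism $\Delta(x)\to\Delta(y)$ over the residue field of the prime $(b_e)$. So $x\to y$ is an edge of $X'$, with label proportional to $b_e$. By symmetry, every edge of $X'$ is an edge of $X$.
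\end{proof}

\begin{lemma}
The joint labels of each face span a space of dimension two.
\end{lemma}
\begin{proof}
By \eqref{eqTri} and Lemma~\ref{LemEdge}, the label of an edge $x\to z$ lies in the span of the labels along any directed path from $x$ to $z$. This settles triangles. For the other faces, it leaves only the edges between adjacent levels.

Consider a diamond $x\to y_i\to w$, with $i=1,2$, in a regular orbit $W_E\mu$. Let $E_i\subset V\oplus V'$ be spanned by the two joint labels at $y_i$. It projects isomorphically onto $E$, and $I(x,w)\subset(E_i)$.

After localising $S$ at the prime $(E)$, the part of $X$ in the orbit splits off. For each $\eta\in V$, the function $g\mu\mapsto g\eta$ on the orbit, extended by zero, therefore lies in the localisation of $Z$. We have $w=hx$, where $h$ is a product of two distinct reflections in $W_E$, and so $(h-1)V=E$. By \eqref{eqCen}, the localisation of $\bar I(x,w)$ contains $E$.

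Put $\fq=(E,V')\subset R$. The ideal $(E_i)_\fq$ has two generators, and its subideal $I(x,w)_\fq$ contains two elements which are independent modulo $\fq^2$. By Nakayama's lemma the two ideals are equal. Hence $(E_1)_\fq=(E_2)_\fq$, and $E_1=E_2$.

Now consider a longer interval. Two diamonds with the same bottom, or the same top, share two edges at a vertex. So all diamonds between levels $i$ and $i+2$ give the same space. The spaces for $i$ and $i+1$ both contain the labels between levels $i+1$ and $i+2$, so they agree as well.
\end{proof}

This completes the proof of Theorem~\ref{ThmA}.

\begin{corollary}\label{CorPerv}
Let $\cX$ and $\cX'$ be Schubert varieties in partial flag varieties of symmetrisable Kac--Moody groups, for parabolic subgroups of finite type. Their categories of Schubert constructible perverse sheaves, with complex coefficients, are equivalent if and only if some bijection between their sets of torus fixed points satisfies (1) and (2) of Theorem~\ref{ThmA}.
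\end{corollary}
\begin{proof}
By \ref{Geom}, these categories are Koszul dual to $\cO_\Omega$ and $\cO_{\Omega'}$, taken as subquotients for the upper sets $\Omega$ and $\Omega'$. A Koszul algebra and its dual determine each other.
\end{proof}

\section{Blocks}\label{SecB}

\subsection{Recovering the order}

\begin{lemma}\label{LemOrder}
If $\cO_\Lambda\simeq\cO_{\Lambda'}$, then the blocks have the same sign, and the induced bijection $\phi:\Lambda\to\Lambda'$ is an isomorphism of posets.
\end{lemma}
\begin{proof}
All objects of a negative block have finite length, whereas $\Delta(\lambda)$ has infinite length in an infinite positive block. So the signs agree. Positive blocks are upper finite highest weight categories, and for these the claim is \cite[Theorem~2.1.1 and \S4.3.1]{Co}.

For negative blocks we show that $\phi$ preserves finite order ideals, by induction on their size. Let $Y$ and $\phi(Y)$ both be ideals. It suffices to see that $x$ is minimal in $\Lambda\setminus Y$ if and only if $\Ext^2(L(x),L(x))=0$ in the quotient $\cO_\Lambda/\cO_Y$, since this condition is preserved.

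We argue in that quotient, as in \cite{MO}. If $x$ is minimal, then $L(x)$ is both standard and costandard, so the group vanishes. Otherwise the radical $K$ of $\Delta(x)$ is not zero. With $K^\vee$ its dual, the sequence $0\to L(x)\to\nabla(x)\to K^\vee\to0$ gives
$$0\ne\Hom(K,K^\vee)\hookrightarrow\Ext^1(K,L(x))\cong\Ext^2(L(x),L(x)).\qedhere$$
\end{proof}

\subsection{Parallel edges}
The next lemma explains why there are so few exceptional equivalences in infinite type. For irreducible $\Phi$, the orbit of any root spans $\mC\Phi$. If moreover $|\Lambda|>1$, every root is therefore the direction of some edge.

\begin{lemma}\label{LemPar}
Let $\Phi$ be irreducible and infinite, with $\dim\mC\Phi\ge3$. Any two edges parallel to a root $\alpha$ are connected by a sequence of such edges in which consecutive members lie in a common face.
\end{lemma}
\begin{proof}
We need two facts about roots.

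(a) \emph{For a plane $E$ and a root $\beta\in E$, some root $\gamma\notin E$ has $(\beta,\gamma)\ne0$.} Indeed, the set of roots in $E$ which are orthogonal to all roots outside $E$ is $W$-stable. It does not span $\mC\Phi$, so it is empty. Since $s_\beta=s_\gamma s_{s_\gamma\beta}s_\gamma$, it follows that $W$ is generated by the reflections in the roots outside $E$.

(b) \emph{There are roots $\delta_1,\delta_2,\dots$, not orthogonal to $\alpha$, which span pairwise distinct planes with $\alpha$.} Finitely many conjugates of $\alpha$ span $\mC\Phi$, and no root is orthogonal to all of them. So infinitely many roots are not orthogonal to $\alpha$. If these lie in finitely many planes through $\alpha$, one such plane $E$ contains infinitely many roots. Take $\gamma\notin E$ with $(\alpha,\gamma)\ne0$. At most one line in $E$ is orthogonal to $\gamma$. So, after omitting finitely many $\beta\in\Phi^+\cap E$, the roots $s_\beta\gamma\in\gamma+E$ are distinct and satisfy $(s_\beta\gamma,\alpha)=(\gamma,s_\beta\alpha)\ne0$. A plane through $\alpha$ contains at most two of them, because they have equal norms and would differ by multiples of $\alpha$. This proves (b).

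The roots $\alpha_n=s_{\delta_n}\alpha$ are pairwise non-proportional. After passing to a subsequence, there is a plane $E_0$ such that every other plane contains only finitely many of them.

Let $\mu$ and $\nu$ be vertices of the two given edges. By (a), they are joined by a path $\mu=\mu_0,\dots,\mu_k=\nu$ whose edges are parallel to roots $\beta_i\notin E_0$. Recall that the sets $\Phi_{\mu_i}$ are finite. So for large $n$ and all $i$, the roots $\beta_i$ and $\alpha_n$ span a plane which misses $\Phi_{\mu_i}$. Likewise, the plane spanned by $\alpha$ and $\delta_n$ misses $\Phi_\mu$ and $\Phi_\nu$. With $s=s_{\delta_n}$, any two consecutive members of
$$\mu,\;s\mu_0,\;s\mu_1,\;\dots,\;s\mu_k,\;\nu$$
thus lie in a regular orbit for a plane containing $\alpha$. Every vertex of such an orbit lies on an edge parallel to $\alpha$, and any two edges of the orbit lie in a common face.
\end{proof}

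\subsection{Proof of Theorem~\ref{ThmB}}

\subsubsection{Necessity} By Lemma~\ref{LemOrder}, an equivalence induces an isomorphism of posets $\phi$, and hence equivalences $\cO_X\simeq\cO_{\phi(X)}$. So $\phi$ satisfies (1) and (2) of Theorem~\ref{ThmA} on every finite convex subset.

By \cite[Theorem~3.2.1]{Co} and its proof, the components of the two diagrams can be matched so that $\phi$ maps the orbit of $\lambda$ under each factor of $W$ onto the orbit of $\lambda'$ under the corresponding factor of $W'$. These orbits are convex. We may therefore assume that $\Phi$ and $\Phi'$ are irreducible. If the orbits are finite, \cite[Theorem~3.4.1]{Co} leaves only the replacements (1)--(3). So assume that they are infinite.

\subsubsection{Rank two}\label{Rank2} Suppose that $\Phi$ spans a plane, so that $\Pi=\{\alpha,\beta\}$. If $\Lambda$ is not regular, its graph is complete. Then $\Lambda'$ contains no diamond, so $\Phi'$ spans a plane by the proof of Lemma~\ref{LemPar}. This is case (4).

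If $\Lambda$ is regular, any finite set of edges lies in a face. By (2), all edges of $\Lambda'$ are then parallel to one plane, and $\Lambda'$ is regular too. Consider a diamond whose two directed paths have the directions $(p,r)$ and $(q,s)$. The cross ratio
$$\frac{\det(p,s)\det(q,r)}{\det(p,q)\det(r,s)}$$
does not depend on the order of the two paths, or on their orientation, and $\phi$ preserves it. Write $s_\alpha\beta=\beta+a\alpha$ and $s_\beta\alpha=\alpha+b\beta$, so that $n=n_{\alpha\beta}=ab$. The diamond between $s_\alpha\lambda$ and $s_\alpha s_\beta s_\alpha\lambda$ has
$$p=a\alpha+\beta,\qquad r=(n-1)\alpha+b\beta,\qquad q=\beta,\qquad s=\alpha,$$
so its cross ratio is $(1-n)/n$. The diamond between $s_\alpha\lambda$ and $s_\beta s_\alpha s_\beta\lambda$ has two parallel sides, and cross ratio $0$. The same holds with $\alpha$ and $\beta$ interchanged. As $\phi$ preserves levels, we conclude that $n=n'$.

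\subsubsection{Higher rank} Now let $\Phi$ and $\Phi'$ both span spaces of dimension at least three. Parallel edges in one face have proportional joint labels. By Lemma~\ref{LemPar}, the same holds for any two parallel edges, in every sufficiently large finite convex set. Applying this to $\phi$ and to $\phi^{-1}$, we get a bijection $\sigma:\Phi^+\to\Phi'^+$ with
$$\phi(s_\alpha\mu)=s_{\sigma\alpha}\phi(\mu)\qquad\mbox{for all $\alpha\in\Phi^+$ and $\mu\in\Lambda$.}$$
The group $W$ acts faithfully on $\Lambda$, since every root is the direction of an edge. So $s_\alpha\mapsto s_{\sigma\alpha}$ defines an isomorphism $W\cong W'$.

A positive root $\alpha$ is simple exactly when $s_\alpha$ preserves the orientation of all edges not parallel to $\alpha$. Hence $\sigma(\Pi)=\Pi'$. Since $\phi(\lambda)=\lambda'$, white vertices correspond to white vertices. The weights $n_{\alpha\beta}\le3$ are determined by the order of $s_\alpha s_\beta$, so they are preserved.

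Let $\alpha,\beta\in\Pi$ have $n_{\alpha\beta}\ge4$, and let $E$ be their span. We claim that some linear map takes the lines through $\alpha$, $\beta$, $s_\alpha\beta$ and $s_\beta\alpha$ to their images under $\sigma$. Choose a $W_E$-orbit which is not a point. If it is regular, one face contains edges in all four directions, and the claim is (2).

Otherwise, up to interchanging $\alpha$ and $\beta$, the orbit contains
$$x_0=s_\beta x_0,\qquad x_1=s_\alpha x_0,\qquad x_2=s_\beta x_1,\qquad x_3=s_\alpha x_2.$$
The six edges between these vertices include all four directions. The edges $x_0x_1$ and $x_2x_3$ are parallel, so they have proportional joint labels. The triangles then force all six joint labels into a space of dimension two, which proves the claim.

The cross ratio of the four lines determines $n_{\alpha\beta}$. So $\sigma$ is an isomorphism of diagrams.

\subsubsection{Sufficiency} Call an isomorphism of Bruhat graphs \emph{linear} if it maps faces onto faces and satisfies (2) with one choice of scalars for all edges. Linear isomorphisms can be inverted and composed. They can also be combined over the components of a diagram, since a face involving two components is a rectangle whose opposite sides are copies of one edge. There are three sources of them.

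(a) Suppose that the diagrams are isomorphic. Rescale all real roots to norm one. The simple roots then have the same Gram matrix on both sides, with off-diagonal entries $-\sqrt{n_{\alpha\beta}}/2$. We obtain an isomorphism $W\cong W'$ and an equivariant, form preserving bijection between the rescaled roots. The roots in a plane are generated from two of them by reflections, so this bijection is linear on each plane. Hence $w\lambda\mapsto w\lambda'$ is linear.

(b) Any isomorphism between complete Bruhat graphs is linear, with all $c_e=1$, since all faces are triangles. This gives the replacements (1), (3) and (4).

(c) For (2), take $\{\pm\frac12\}^n$ in type $B_n$. In type $D_{n+1}$, take the vectors in $\{\pm\frac12\}^{n+1}$ with an even number of minus signs. Omitting the last coordinate is an isomorphism of Bruhat graphs. On both sides, the faces are triangles and rectangles formed by two disjoint sign changes, and they correspond. So this isomorphism is linear, with all $c_e=1$.

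Under the conditions of Theorem~\ref{ThmB} we thus have a linear isomorphism $\Lambda\to\Lambda'$, and joint labels on all edges. Refine the order on $\Lambda$ to a linear order, by height. Proposition~\ref{PropJoint} applies to every finite segment $X$.

If the blocks are positive, take final segments. The objects $P(x)$ for the joint labels can then be chosen independently of $X$, and they specialise to generating families of projective objects in $\cO_\Lambda$ and in $\cO_{\Lambda'}$. Both categories are thus the locally finite dimensional modules over $\bigoplus_{x,y}\Hom(P(x),P(y))\otimes\mC$.

If the blocks are negative, take initial segments. Each category is the union of its subcategories $\cO_X$. The projective objects for one segment are the truncations of those for the next. So the isomorphisms of algebras in \ref{Suff} commute with the surjections between consecutive segments, and the equivalences extend to the union.\qed

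\subsection{An example}

\begin{example}\label{ExF}
Let $\fg_a$ have the Cartan matrix $\left(\begin{smallmatrix}2&-a\\-a&2\end{smallmatrix}\right)$, with $a\ge2$, and let $\Lambda=W\rho$ be the block of the trivial module. For all $a$ it is positive and regular, with infinite dihedral Weyl group. By \ref{Rank2} these blocks are pairwise inequivalent, and this is detected on subquotients with four simple objects.

The cases $a=2$ and $a=5$ can be separated directly. The Schubert varieties are rationally smooth. By \ref{Geom}, the endomorphism algebra of the projective cover of $L(w\rho)$ is therefore the cohomology ring of the Schubert variety of $w$. It has dimension six exactly when $\ell(w)=3$. By Chevalley's formula, it is then generated by two classes with the single quadratic relation
$$\omega_1^2-a\,\omega_1\omega_2+\omega_2^2=0.$$
This quadric is an invariant of the local algebra, and it is degenerate only for $a=2$.

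Both blocks avoid all critical hyperplanes, so they satisfy the hypotheses of \cite[Theorem~11]{Fi2}. For $a=2$ this is clear. For $a=5$, suppose that $2(\rho,\gamma)=k(\gamma,\gamma)$, with $\gamma$ imaginary and $k\in\mZ$. Then $k\ne0$, and $\rho-k\gamma$ has the same norm as $\rho$. It lies in the opposite half of the light cone, because $(\gamma,\gamma)<0$. So $k\gamma-\rho$ is conjugate to a dominant integral weight with coordinates $(p,q)$ such that $p^2+5pq+q^2=7$. This forces $p=q=1$, so $2\rho$ lies in the root lattice. That is false, since $\rho=-(\alpha_1+\alpha_2)/3$.
\end{example}

\subsection{Outlook}
Our results do not cover critical blocks, or blocks with neither a dominant nor an antidominant weight. For the former, Lemma~\ref{LemPsi} fails. For infinite blocks of opposite signs we have only shown that (1) and (2) are sufficient for an equivalence of subquotients. Finally, in singular blocks of parabolic category $\cO$ the deformation is more complicated in codimension one. It would be interesting to find the analogue of Theorem~\ref{ThmA} there.

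\end{document}
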